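\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Optimal room temperature spontaneous emission enhancement from quantum dot ensembles in etched membrane cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine theoretically, up to a constant factor, the largest spontaneous emission enhancement available to an ensemble of point-like quantum dots in a vertically etched membrane of index $n$. For dots of quality factor $Q_{em}$ spread over a region of area $A$ and of free shape, it is of the order of $Q_{em}(\lambda^2/A)^{1-1/n}$. The upper bound follows from the three-dimensional Maxwell equations, for every pattern and with all modes included. It is reached by nested strips, which outperform bowtie cavities by a power of $A$. In InP the exponent is 0.685, against 0.611 for the best bowtie.
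\end{abstract}

\maketitle

The radiative lifetime of a dipole is set by the electromagnetic modes available at its position and within its emission line \cite{Purcell}. Microcavities can therefore accelerate the emission of quantum dots \cite{Gerard,Englund}, and factors of about 5 have been measured on single cold dots in the telecommunications C-band \cite{Phillips}. At room temperature the dot line is broader than that of a good cavity, and the quality factor $Q_{em}$ of the emitter replaces that of the mode \cite{vanExter}. In this regime, Hostein \emph{et al.} measured an enhancement of 2.8 on an ensemble of InAsP dots in an InP membrane, inferred $Q_{em}\simeq500$, and estimated a ceiling of about 30 in their cavity \cite{Hostein}. Further progress has to come from concentrating the field. Slots, bridges and bowties do this at one point \cite{Hu,Choi,Xiong}. Recently, the scaling of the bowtie field has been traced to a corner singularity \cite{Bille}, and cavities have been optimized numerically for an extended emitter \cite{Bille2}. General limits have been obtained for a point dipole held at a distance $d$ from the structure \cite{Shim,Chao,Zhao}. They allow a growth as $d^{-3}$ in three dimensions \cite{Shim} and, numerically, as the inverse area $d^{-2}$ for lithographic patterns \cite{Zhao}, much faster than any known design. An ensemble, however, needs a strong field over a whole active region. In this paper, we prove that the best mean enhancement over an active area $A$ scales exactly as $Q_{em}A^{-1+1/n}$, where $n>1$ is the index of the membrane. This growth is slower than the inverse area law and faster than that of any bowtie.

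The exponent has its origin in planar electrostatics. Leonetti and Nesi \cite{Leonetti} deduced the optimal integrability of static fields from the area distortion theorem of Astala \cite{Astala}. Milton proposed that layered two-phase composites are extremal \cite{Milton}, which was proved by means of staircase laminates \cite{Faraco,AFS}. We borrow both Astala's theorem and the staircase. What we add is a two-sided law for the emission rate in an open three-dimensional structure, with no loss in the exponent and with constants independent of the linewidth and of the number of modes.

The dots lie in the central plane $z=0$ of a membrane of thickness $h$. We observe them in a square window $W$ of side $\lambda=2\pi/k_0$, the emission wavelength. For a square $R$, we write $2R$ or $4R$ for its concentric dilates, and we set $B=4W\times(-h/2,h/2)$. A \emph{structure} is any lossless, nondispersive and nonmagnetic medium with $1\le\varepsilon\le n^2$ in all space and with $\varepsilon$ independent of $z$ inside $B$. Nothing else is assumed about the pattern or the mirrors. We call the structure \emph{etched} if $\varepsilon$ only takes the values 1 and $n^2$ in $B$. The part of $W$ where $\varepsilon=n^2$, which can hold dots, is denoted by $S_0$, and $|S|$ is the area of a set $S$.

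We write the normalized homogeneous line shape $L$ as $\omega L(\omega)=(2Q_{em}/\pi)g(k)^2$. Here $g$ is a continuous function of the vacuum wavenumber, with $0\le g\le g(k_0)=1$, which vanishes outside $[k_0/2,2k_0]$. For a narrow Lorentzian line with its far wings cut off, $Q_{em}\simeq\lambda/\delta\lambda_{em}$. Let $M=\nabla\times\varepsilon^{-1}\nabla\times$ be the Maxwell operator, acting on square integrable divergence-free fields, and let $\phi_j$ be any orthonormal basis of these fields. The golden rule, averaged over the in-plane orientations of the dipole, gives the enhancement with respect to the bulk semiconductor as
\begin{eqnarray}
F(x,y)&=&\frac12\,\frac{3}{4\pi^2}\,Q_{em}\Big(\frac{\lambda}{n}\Big)^3 n^2\sum_j|E^{(j)}_\parallel(x,y,0)|^2,\label{F}\\
\mbox{with } E^{(j)}&=&\varepsilon^{-1}\nabla\times H^{(j)},\qquad H^{(j)}=M^{-1/2}g(M^{1/2})\phi_j .\nonumber
\end{eqnarray}
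The sum is a trace, and it includes confined, guided and radiated modes. If one narrow resonant mode of volume $V_{eff}$ dominates, $F$ reduces to $\frac12F_p|E_\parallel|^2/|E|^2_{max}$ with $F_p=3Q_{em}(\lambda/n)^3/(4\pi^2V_{eff})$, which is the model of Ref.~\onlinecite{Hostein}.

Our main result consists of two inequalities. The letters $c$ and $C$ denote positive constants which depend only on $n$ and $h/\lambda$, unless stated otherwise. \emph{For every structure, every line shape and every set $S\subset W$ of area $A$,}
\begin{equation}
\frac1A\int_SF\,dxdy\le C\,Q_{em}\left(\frac{\lambda^2}{A}\right)^{1-1/n}.\label{upper}
\end{equation}
\emph{Conversely, for every line shape and every $A\le c\lambda^2$, there is an etched structure, with finitely many strips in $B$, and a set $S\subset S_0$ of area $A$ such that}
\begin{equation}
\frac1A\int_SF\,dxdy\ge c\,Q_{em}\left(\frac{\lambda^2}{A}\right)^{1-1/n}.\label{lower}
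\end{equation}
We shall also obtain Eq.~(\ref{lower}) inside any given cavity, with a constant that depends on this cavity and on the line. In the proofs we take $\lambda=1$. We write $\|\cdot\|_\Omega$ for the $L^2$ norm on $\Omega$ and $\|H\|_{1,\Omega}^2=\|H\|^2_\Omega+\|\nabla H\|_\Omega^2$.

In order to prove Eq.~(\ref{upper}), we first bound the total weight of the modes in $B$. Let $\Omega'$ be a box whose closure lies in an open box $\Omega$, and let $\chi$ be a smooth cutoff supported in $\Omega$ and equal to 1 on $\Omega'$. For a divergence-free $H$, multiplying $MH$ by $\chi^2H^*$ and integrating by parts gives
\[
n^{-2}\|\chi\nabla\times H\|^2\le\|\chi MH\|\,\|\chi H\|+2\|\chi\nabla\times H\|\,\|\nabla\chi\times H\|.
\]
Since $\|\nabla(\chi H)\|^2=\|\nabla\times(\chi H)\|^2+\|H\cdot\nabla\chi\|^2$, we obtain
\begin{equation}
\|H\|_{1,\Omega'}\le C\left(\|H\|_\Omega+\|MH\|_\Omega\right),\label{cacc}
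\end{equation}
where $C$ also depends on the two boxes.

Consider the spectral subspace $M\le4k_0^2$, on which $\|\nabla H\|\le2nk_0\|H\|$. On a box, the identity map from the norm $\|\cdot\|_{1}$ to the $L^2$ norm has singular values $\sigma_j=O(j^{-1/3})$, as a cosine expansion shows. The maps that send $H$ in our subspace to the restrictions of $H$ and $MH$ to a box $\Omega\supset\overline B$ thus have singular values $O(j^{-1/3})$ in $L^2(\Omega)$. By Eq.~(\ref{cacc}), so does the restriction of $H$ to $B$, measured in the norm $\|\cdot\|_{1,B}$. We compose once more with the identity map and use $\sigma_{2j-1}(XY)\le\sigma_j(X)\sigma_j(Y)$. The restriction to $L^2(B)$ then has singular values $O(j^{-2/3})$, which are square summable. As the operators $M^{l-1/2}g(M^{1/2})$ are uniformly bounded for $0\le l\le3$,
\begin{equation}
\sum_j[H^{(j)}]^2\le C,\qquad\mbox{where }[H]^2=\sum_{l=0}^3\|M^lH\|_B^2 .\label{trace}
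\end{equation}
Trace estimates of this kind appear in Ref.~\onlinecite{Klein}.

We next pass from the box to the plane of the dots. Inside $B$, difference quotients in $z$ commute with $M$. Applying Eq.~(\ref{cacc}) to them on nested boxes shows by induction that $\|\partial_z^sH\|_{1,\Omega'}$ is bounded by $C\sum_{l\le s+1}\|M^lH\|_B$. With $\Omega'=2W\times(-h/4,h/4)$, we thus have
\begin{equation}
\sum_{s=0}^2\|\partial_z^sH\|_{1,\Omega'}+\|MH\|_{1,\Omega'}\le C[H].\label{dz}
\end{equation}
Hence $\nabla\times H$, $\partial_z\nabla\times H$ and $MH$ are continuous functions of $z$ with values in $L^2(2W)$, and their norms are at most $C[H]$. The relations $\nabla\times E=MH$ and $\nabla\cdot\varepsilon E=0$ may therefore be evaluated at $z=0$. For the planar field $e=E_\parallel(x,y,0)$, they read
\begin{equation}
{\rm curl}\,e=(MH)_z=:f_1,\qquad{\rm div}(\varepsilon e)=-\partial_z(\nabla\times H)_z=:f_2,\label{plane}
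\end{equation}
with $\|e\|_{2W}+\|f\|_{2W}\le C[H]$ and $f=(f_1,f_2)$. No quasi-static approximation has been made: retardation and vertical confinement are contained in $f$.

Suppose first that $f=0$ on $2R$, where $R$ is a square of side $\ell$. Astala's theorem states that a $K$-quasiconformal map of the unit disk onto itself which fixes the center sends a set of area $a$ to a set of area at most $C(K)a^{1/K}$ \cite{Astala}. We apply it as in Ref.~\onlinecite{Leonetti}. Taking $e$ real, we write $e=\nabla u$ and $(\varepsilon/n)\nabla^\perp u=\nabla v$, with $\nabla^\perp=(-\partial_y,\partial_x)$. The map $u+iv$ has Jacobian $\varepsilon|e|^2/n$, and the ratio of its two stretchings is $\varepsilon/n\in[1/n,n]$. On the disk $\mathcal D$ inscribed in $2R$, it therefore factors as $\Phi\circ\zeta$, where $\Phi$ is holomorphic and $\zeta$ is an $n$-quasiconformal map of $\mathcal D$ onto itself fixing the center \cite{AIM}. By Mori's H\"older estimate for $\zeta^{-1}$ \cite{AIM}, $\zeta(R)$ stays at a distance at least $c\ell$ from the boundary. The mean value inequality then gives $|\Phi'|^2\le C\ell^{-2}\int_{\mathcal D}|\Phi'|^2$ on $\zeta(R)$. Since $\int_S\varepsilon|e|^2/n=\int_{\zeta(S)}|\Phi'|^2$, we get
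\begin{equation}
\|e\|^2_{S\cap R}\le C\,(|S|/\ell^2)^{1/n}\,\|e\|^2_{2R}\qquad(f=0).\label{astala}
\end{equation}

The sources can be restored one scale at a time, without loss in the exponent. For each dyadic square $R\subset W$ of side $\ell=2^{-m}$, we solve $\Delta\psi=f_1$ and ${\rm div}(\varepsilon\nabla\psi')=f_2-{\rm div}(\varepsilon\nabla^\perp\psi)$ in $2R$, with zero boundary values. The field $e_R=e-\nabla^\perp\psi-\nabla\psi'$ has no sources in $2R$, and the Poincar\'e inequality gives $\|e-e_R\|_{2R}\le C\ell\|f\|_{2R}$. Let $e_m$ be equal to $e_R$ on each square of generation $m$. The squares $2R$ have bounded overlap, so $e_m\to e$ in $L^2(W)$. If $R'$ is the parent of $R$, then $2R\subset2R'$, and $e_R-e_{R'}$ has no sources in $2R$ and a norm at most $C\ell\|f\|_{2R'}$. Applying Eq.~(\ref{astala}) to this difference and summing over $R$, we find
\[
\|e_m-e_{m-1}\|_S^2\le C\,|S|^{1/n}\,2^{-2m(1-1/n)}\,\|f\|^2_{2W}.
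\]
The square roots are summable because $n>1$, and Eq.~(\ref{astala}) applies directly to $e_0$. Consequently $\|e\|_S^2\le C|S|^{1/n}[H]^2$. Summing over the fields $H^{(j)}$ with Eq.~(\ref{trace}) proves Eq.~(\ref{upper}).

In order to reach this bound, we need the field at $z=0$ in a finely striped membrane. We follow the method of Murat and Tartar \cite{Tartar}. As an intermediate step, $\varepsilon$ may be a symmetric tensor with eigenvalues in $[1,n^2]$, for which Eqs.~(\ref{cacc})--(\ref{dz}) still hold. Let $(\xi_1,\xi_2)$ be Cartesian coordinates, or polar coordinates about a point outside $4W$, and let $\xi_3=z$. All tensors are diagonal in the corresponding orthonormal frame. The layered average of two media, with normal $\nu=1$ or 2, is their weighted harmonic mean along the axis $\nu$ and their weighted arithmetic mean along the other two axes. Suppose that $\varepsilon$ is such an average in a column $V\times(-h/2,h/2)\subset B$. Let $\varepsilon_\delta$ be obtained by replacing it there with actual strips of period $\delta$ in $\xi_\nu$. Let $P_\delta$ multiply the component $\nu$ of a field by $\varepsilon_\nu/\varepsilon_{\delta,\nu}$ in the column and change nothing else. We claim that, for each $j$,
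\begin{equation}
\|E^{(j)}_\delta-P_\delta E^{(j)}\|_{W}\to0\quad\mbox{on the plane $z=0$, as }\delta\to0.\label{corr}
\end{equation}

Take any fields for which $E_\delta$ and $\nabla\times E_\delta$ are bounded in $L^2$ and $D_\delta=\varepsilon_\delta E_\delta$ has no divergence, and let $E$ and $D$ be weak limits along a subsequence. For a bounded periodic function $b(\xi_\nu/\delta)$, the field $b\nabla\xi_\nu$ has no curl and $b\nabla\xi_\nu\times\nabla\xi_\mu$ has no divergence. The div-curl lemma \cite{Tartar} gives, in the column,
\begin{equation}
bD_{\delta,\nu}\rightharpoonup\langle b\rangle D_\nu,\qquad bE_{\delta,\mu}\rightharpoonup\langle b\rangle E_\mu\quad(\mu\ne\nu).\label{dc}
\end{equation}
Choosing $b=1/\varepsilon_{\delta,\nu}$ and $b=\varepsilon_{\delta,\mu}$ shows that $D=\varepsilon E$. Applied to $H_\delta=(M_\delta-i)^{-1}\phi$, this proves that $H_\delta$ tends weakly to $(M-i)^{-1}\phi$. The convergence is strong because $\|H_\delta\|^2={\rm Im}\langle\phi,H_\delta\rangle$. Every bounded continuous function of $M_\delta$ therefore converges strongly \cite{Reed}. For the fields of Eq.~(\ref{F}), it follows that $\int E_\delta^*\cdot\varepsilon_\delta E_\delta=\langle H_\delta,M_\delta H_\delta\rangle$ tends to $\int E^*\cdot\varepsilon E$. The integral $\int E_\delta^*\cdot\varepsilon_\delta P_\delta E$ has the same limit by Eq.~(\ref{dc}), and so has $\int(P_\delta E)^*\cdot\varepsilon_\delta P_\delta E$ by averaging. Expanding the square, we see that $Z_\delta=E_\delta-P_\delta E$ tends to zero in $L^2(\mathbb R^3)$. Finally, $\partial_zZ_\delta$ is bounded in $L^2(\Omega')$ by Eq.~(\ref{dz}). The inequality $\|Z_\delta\|_W^2\le C\|Z_\delta\|_{\Omega'}(\|Z_\delta\|_{\Omega'}+\|\partial_zZ_\delta\|_{\Omega'})$ yields Eq.~(\ref{corr}).

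Let $S$ be the part of $W$ covered by one family of strips, $w$ their filling fraction, and $p$ the factor by which $P_\delta$ multiplies $E_1$ in them. Equation~(\ref{corr}) implies
\begin{equation}
|S|\to w\,|V\cap W|,\qquad\int_S|E^{(j)}_{\delta,1}|^2\to w\,p^2\int_{V\cap W}|E_1^{(j)}|^2,\label{strip}
\end{equation}
while the field outside $V$ is unchanged in the limit. The strips can themselves be layered averages and be subdivided in turn. Letting the periods tend to zero one after the other, the finest first, we recover Eq.~(\ref{strip}) with $w$ and $p$ replaced by their products over the successive levels. For finitely many levels and values of $j$, any prescribed accuracy is obtained with nonzero periods.

The pattern is a staircase laminate \cite{Milton,Faraco,AFS}, terminated so that the strongest field also occurs in the semiconductor. We say that strips are in series if $\nu=1$ and in parallel if $\nu=2$. Let $t_0$ be the smallest integer larger than $1/(n-1)$, and let $T\ge t_0$. We define media $\mathcal C_T,\mathcal C_{T-1},\dots,\mathcal C_{t_0}$, all with $\varepsilon_1=n$. The medium $\mathcal C_T$ is a fraction $1/(n+1)$ of semiconductor in parallel with air. For $t<T$, a fraction $b_t$ of $\mathcal C_{t+1}$ in parallel with air forms a medium $\mathcal X_t$, and a fraction $s_t$ of semiconductor in series with $\mathcal X_t$ forms $\mathcal C_t$, where
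\begin{equation}
b_t=\frac{(n-1)t-1}{(n-1)(t+1)},\qquad s_t=\frac{n}{(n-1)t+n}.
\end{equation}
Indeed, $\mathcal X_t$ has $\varepsilon_1=1+(n-1)b_t=nt/(t+1)$, and $s_t/n^2+(1-s_t)(t+1)/(nt)=1/n$. The component $E_1$ is multiplied by $(t+1)/t$ from $\mathcal C_t$ to $\mathcal C_{t+1}$. The fraction $w_t$ of $\mathcal C_{t_0}$ occupied by $\mathcal C_t$ obeys
\begin{equation}
\frac{w_{t+1}}{w_t}=(1-s_t)b_t=\frac{t}{t+1}\,\frac{(n-1)t-1}{(n-1)t+n}=1-\frac{2q}{t}+O(t^{-2}),\qquad q=\frac{n}{n-1},\label{w}
\end{equation}
so that $ct^{-2q}\le w_t\le Ct^{-2q}$. The semiconductor strips thus form the families
\begin{equation}
(w,p)=\Big(s_tw_t,\ \frac{t}{nt_0}\Big)\quad(t_0\le t<T),\qquad(w,p)=\Big(\frac{w_T}{n+1},\ \frac{T}{t_0}\Big).\label{fam}
\end{equation}

To obtain constants independent of $Q_{em}$, we place this pattern in a spherical Bragg cavity \cite{Brady}. We use spherical coordinates $(r,\vartheta,\varphi)$ with a vertical axis, centered in the plane $z=0$ at a distance 3 from the center of $W$. The field $E=r^{-1}u(r)\sin\vartheta\,\hat\varphi$ solves the Maxwell equations in a medium $\varepsilon(r)$ if
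\[
u''+\left(k_0^2\varepsilon(r)-2/r^2\right)u=0 .
\]
We take $\varepsilon=n$ and $u=rj_1(\sqrt nk_0r)$ in a ball $r<r_0$ containing $B$, with $r_0$ so large that $k_0^2>2/r_0^2$ and $\kappa^2:=n^2k_0^2-2/r_0^2>k_0^2$. Integrating outwards from $r_0$, we set $\varepsilon=n^2$ while $|u|$ rises and $\varepsilon=1$ while it falls. By Sturm comparison, the zeros of $u$ have bounded spacing. The quantity $u'^2+\kappa^2u^2$ decreases while $|u|$ rises, and $u'^2+k_0^2u^2$ decreases while it falls. From one zero to the next, $|u'|$ is therefore multiplied by at most $k_0/\kappa<1$. The field decays exponentially and is an exact mode at $k_0$.

We now fill $B$ with $\mathcal C_{t_0}$, taking the axis 1 along $\hat\varphi$. This does not alter $\varepsilon E$, so the same field is a mode for every $T$. We choose its normalized magnetic field as $\phi_1$. Then $\int_W|E_1^{(1)}|^2$ is a positive number which depends neither on $T$ nor on the line shape. Once the medium is resolved into strips, Eqs.~(\ref{strip}) and (\ref{fam}) show that the innermost strips have an area at least $cT^{-2q}$ in $W$, and that the mean of $F$ over them is at least $cQ_{em}T^2$. Given $A$, we take the largest $T$ with $cT^{-2q}\ge A$, and we keep the subset of area $A$ on which $F$ is largest. Since $1/q=1-1/n$, this proves Eq.~(\ref{lower}).

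The pattern can also be added to an existing etched cavity, such as a double heterostructure suspended in air. Let $U\subset S_0$ be a square on which $F$ is not identically zero, and let $0<\eta<1$. We select finitely many terms of Eq.~(\ref{F}) which carry all but a fraction $\eta/2$ of $\int_{S_0}F$, and a Cartesian axis 1 such that one of them has $\int_U|E_1^{(j)}|^2>0$. We fill the column over $U$ with a fraction $\theta$ of $\mathcal C_{t_0}$ in series with semiconductor. This changes $\varepsilon$ by at most $C\theta$, whatever $T$. The proof of Eq.~(\ref{corr}) applies, with $P_\delta=1$, to any uniformly convergent sequence of permittivities. The selected fields therefore tend in $L^2(W)$ to those of the original cavity as $\theta\to0$, uniformly in $T$. In the first level of strips, $E_1$ is multiplied by $1/[1+(n-1)\theta]$ in the semiconductor and by $n/[1+(n-1)\theta]$ in $\mathcal C_{t_0}$. We fix $\theta$ small, independently of $T$, and argue as before. \emph{Equation~(\ref{lower}) is thus obtained by etching only inside $U$, while $\int_{S_0}F$ loses at most a fraction $\eta$ of its value.} The constant $c$ now depends on the cavity, the line, $U$ and $\eta$.

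\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Fraction of $U$ & Gain in $|E_1|^2$ & $F$ at the antinode\\
\hline
Original cavity & 1 & 1 & 16\\
\hline
$T=1$ & $0.24\,\theta$ & 10 & 160\\
\hline
$T=2$ & $0.026\,\theta$ & 40 & 640\\
\hline
$T=3$ & $0.0078\,\theta$ & 90 & 1400\\
\hline
\end{tabular}
\caption{\label{Tab}Area fraction $\theta w_T/(n+1)$ and intensity gain $n^2T^2$ of the innermost strips for $n=3.17$, in the limit of fine strips and small $\theta$. The last column is the orientation-averaged enhancement of a point-like dot in the single-mode model of Ref.~\onlinecite{Hostein}, with the axis 1 along the field.}
\end{table}

The first steps are listed in table \ref{Tab} for InP, with the parameters $Q_{em}=500$ and $V_{eff}=1.2(\lambda/n)^3$ of Ref.~\onlinecite{Hostein}, for which $F_p\simeq32$. The step $T=1$ is the known effect of bridges inside a slot \cite{Hu,Choi}. The later steps trade area for intensity at the optimal rate. For comparison, the intensity at a distance $r$ from the apex of a bowtie varies as $r^{-2l_b}$ \cite{Bille}, so its mean over the best region of area $A$ varies as $A^{-l_b}$. By the theorem of Piccinini and Spagnolo \cite{PS}, any isotropic planar corner has $l_b\le1-(4/\pi)\arctan(1/n)$, with equality for the right-angled bowtie. This is smaller than $1-1/n$ for every $n>1$, by the concavity of the arctangent. For InP, the two exponents are 0.611 and 0.685.

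Self-assembled dots grow at random positions, so the expected number of fast dots is proportional to the area on which $F$ is large. Applying Eq.~(\ref{upper}) to the set where $F>F_1$ gives
\begin{equation}
|\{F>F_1\}\cap S_0|\le C\lambda^2\,(Q_{em}/F_1)^{n/(n-1)}.\label{tail}
\end{equation}
This too is optimal for all $F_1\ge CQ_{em}$. To see it, we choose $A$ so that the right side of Eq.~(\ref{lower}) equals $2F_1$. The part of $S$ where $F>F_1$ then contributes at least $F_1A$ to $\int_SF$, and Eq.~(\ref{upper}) forces its area to be at least $cA$.

These estimates also constrain lifetime measurements. If all the dots in $S_0$ are equally excited and decay radiatively, the total photon flux at time $\tau$ is $I(\tau)\propto\int_{S_0}Fe^{-F\tau/\tau_0}$, where $\tau_0$ is the bulk lifetime. The initial brightness is measured by $\overline F=\lambda^{-2}\int_{S_0}F$. The initial decay rate is enhanced by $F_{ens}=\int_{S_0}F^2/\int_{S_0}F$, which for a single mode is the ensemble factor of Ref.~\onlinecite{Hostein}. Such fourth moments of the field are known to be able to diverge at sharp tips \cite{Yao}. In the modified cavity above, the Cauchy--Schwarz inequality on each family of Eq.~(\ref{fam}) gives
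\[
\int_{S_0}F^2\ge c\sum_{t_0\le t<T}t^4s_tw_t\ge c\sum_{t_0\le t<T}t^{3-2q},
\]
with $c$ independent of $T$. The sum diverges when $n\ge2$, whereas $\overline F\le CQ_{em}$ by Eq.~(\ref{upper}). In InP, $F_{ens}$ can thus be made arbitrarily large at fixed linewidth, with an arbitrarily small loss of brightness.

In the opposite direction, let $F_*=C_*Q_{em}(Q_{em}/\overline F)^{n-1}$. By Eq.~(\ref{tail}), the dots with $F>F_*$ contribute at most $CQ_{em}^qF_*^{1-q}\le\overline F/2$ to the brightness, for a suitable constant $C_*$. If $n<2$, then $q>2$ and their contribution to $\lambda^{-2}\int F^2$ is at most $CF_*\overline F$, so that $F_{ens}\le CF_*$ in every structure. At a given brightness, the index 2 is therefore the exact threshold. For any $n$, moreover, $I(\tau)\ge\frac12I(0)e^{-F_*\tau/\tau_0}$, and the $1/e$ decay time cannot be shorter than $(1-\ln2)\tau_0/F_*$. An unbounded $F_{ens}$ at fixed brightness is due to a minority of the dots. To accelerate the whole ensemble as in Eq.~(\ref{lower}), the active material should be confined to the innermost strips.

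No measurement or simulation is reported here, and we have not evaluated the constants $c$ and $C$. The upper bounds remain valid under any restriction on the feature size. The lower bounds treat the dots as points and require well separated periods, so the 40~nm wide dots of Ref.~\onlinecite{Hostein} are too large for the nested steps of table \ref{Tab}. The advantage over the bowtie, which grows as $A^{-0.074}$ in InP, is likewise asymptotic. Finally, $F$ gives a decay rate only while $F/\tau_0$ stays below the homogeneous linewidth. Beyond this point, it measures the square of the coupling strength.

In conclusion, we showed that the best spontaneous emission enhancement of broad-line quantum dots spread over an area $A$ of a vertically etched membrane is $Q_{em}(\lambda^2/A)^{1-1/n}$, up to a constant factor. No pattern and no combination of modes gives a faster growth. Nested strips reach this exponent in any host cavity, and the bowtie singularity does not.

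\end{document}
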